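\documentclass[11pt]{amsart}

\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PSL}{\operatorname{PSL}}

\begin{document}

\title[An elementary classification of roots of Dehn twists]
{An elementary classification of\\ roots of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
D. McCullough and K. Rajeevsarathy classified the roots of a Dehn twist
about a nonseparating curve, up to conjugacy, by tuples of integers called
data sets. We give a short proof of their theorem. It needs no analysis of
maps that exchange the sides of the curve, no orbifold theory, and no
theory of pseudo-periodic maps. We also avoid quoting the Nielsen-Kerckhoff
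theorem, by deriving the case that is needed from Ptolemy's identity.
\end{abstract}

\maketitle

Can a Dehn twist be a proper power? Let $t_C$ be the twist about a
nonseparating curve $C$ in a closed oriented surface $G$ of genus $g+1$. A
\textit{root of degree} $n>1$ is an element $h$ of the mapping class group
$\Mod(G)$ satisfying $h^n=t_C$. D. Margalit and S. Schleimer~\cite{MS}
found a root of degree $2g+1$ for each $g\geq 1$. D. McCullough and
K. Rajeevsarathy~\cite[Theorem 1.1]{MR} then determined all conjugacy
classes of roots, and N. Monden~\cite{Monden} independently obtained an
equivalent classification. Our purpose is to give a simpler proof of this
result, which appears below as Theorem~\ref{thm:main}.

Both earlier proofs cut $G$ along $C$, replace the root by a periodic map,
and read off integers from the quotient surface. We keep that plan. In
\cite{MR} it is carried out with the Nielsen-Kerckhoff
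theorem~\cite{N2, Kerckhoff} and orbifold coverings, together with a case
analysis of maps that exchange the sides of $C$. In \cite{Monden} it rests
on the classification of pseudo-periodic maps by Y. Matsumoto and
J. Montesinos~\cite{MM} and that of periodic maps by J. Nielsen~\cite{N1}.
None of these results is assumed here.

The proof in Section~\ref{sec:main} has three steps. One line of mod~$2$
homology shows that the degree is odd, so the sides of $C$ are never
exchanged. Next, a mapping class of the cut surface comes from at most one
root, so conjugacy can be decided on the cut surface with no further
gluing. Finally, we classify cyclic covers using first homology. The first
step is a coordinate-free form of a matrix calculation of
Monden~\cite{Monden}, which A. Parlak and M. Stukow~\cite{PS} adapted to
rule out side exchange on nonorientable surfaces. The annulus map in the
second step occurs in \cite{MR} and \cite{Monden}. The third step is
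Nielsen's classification with two marked points, proved by the sliding move
of~\cite{MR}.

These steps rely on the classical fact that a mapping class of finite order
has a periodic representative, unique up to conjugacy. A reader who is
content to quote it, as the earlier proofs do, may stop after
Section~\ref{sec:main}. In Section~\ref{sec:lemma} we give it a short proof
for our punctured surface. Like S. Hensel, D. Osajda, and
P. Przytycki~\cite{HOP}, we find an invariant system of arcs that cuts the
surface into polygons. They obtain it from a fixed point theorem for
dismantlable graphs and an induction, whereas we define it outright. We
average the $\lambda$-lengths of R. Penner~\cite{Penner} over the group,
and take the relative neighborhood graph of G. Toussaint~\cite{Toussaint}.
We do not know an earlier source for this combination.

\section{The main theorem}
\label{sec:main}

Throughout, homeomorphisms preserve orientation and twists are left-handed.
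Following \cite{MR}, a \textit{data set} of \textit{degree} $n>1$ is a
tuple of integers $(n,g_0,(a,b);(c_1,n_1),\ldots,(c_m,n_m))$ such that
\begin{enumerate}
\item[(i)] $g_0\geq 0$, and each $n_i$ is a divisor of $n$ greater than $1$,
\item[(ii)] $a$ and $b$ are units mod $n$, and each $c_i$ is a unit mod $n_i$,
\item[(iii)] $a+b\equiv ab \pmod n$, and
\item[(iv)] $a+b+\sum_{i=1}^m (n/n_i)c_i\equiv 0\pmod n$.
\end{enumerate}
Its \textit{genus} is
\begin{equation}\label{eq:genus}
g_0n+\frac12\sum_{i=1}^m\frac{n}{n_i}(n_i-1)\ .
\end{equation}
We regard $a$ and $b$ as residues mod $n$ and $c_i$ as a residue mod $n_i$.
The order of $a$ and $b$ is disregarded, as is the order of the pairs
$(c_i,n_i)$.

\begin{theorem}[McCullough-Rajeevsarathy]\label{thm:main}
Let $n>1$ and $g\geq 0$. The conjugacy classes in $\Mod(G)$ of roots of
$t_C$ of degree $n$ are in bijection with the data sets of degree $n$ and
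genus $g$.
\end{theorem}

When $g=0$ both sets are empty. The elements of
$\Mod(G)=\operatorname{SL}_2(\Z)$ that commute with $t_C$ are the
$\pm t_C^j$, and none of them is a root. A data set of genus $0$ would have
$m=0$, and then (iii) and (iv) would give $ab\equiv 0$, contrary to (ii).
From now on we take $g\geq 1$.

Choose a neighborhood $N=\R/\Z\times[0,1]$ of $C=\R/\Z\times\{1/2\}$ with
positively oriented coordinates $(\theta,s)$, so that $t_C$ is
$(\theta,s)\mapsto(\theta-s,s)$ on $N$ and the identity elsewhere. Close up
$G-C$ by adding a point $P$ on the side $s<1/2$ and a point $Q$ on the side
$s>1/2$. The result is a closed surface $F$ of genus $g$, in which the
halves of $N$ have become disks $D_P$ and $D_Q$. The coordinate $\theta$
runs counterclockwise around $P$ and clockwise around $Q$.

Let $M$ be the mapping class group of $F-\{P,Q\}$, in which $P$ and $Q$ may
be exchanged, and let $Z$ be the centralizer of $t_C$ in $\Mod(G)$. We
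recall that $t_C$ has infinite order, that $Z$ is the stabilizer of the
isotopy class of $C$, and that restriction to $G-C$ gives an exact sequence
\begin{equation}\label{eq:cut}
1\longrightarrow\langle t_C\rangle\longrightarrow Z\longrightarrow M
\longrightarrow 1
\end{equation}
\cite[Sections 3.2 and 3.3, and Proposition 3.20]{FM}. The map to $M$ is
onto because a homeomorphism of $F$ that preserves $D_P\cup D_Q$ can be
restricted to $\overline{G-N}$ and then extended over $N$.

Call a homeomorphism of $(F,\{P,Q\})$ \textit{conformal} if it preserves
some complex structure on $F$. Conjugacy of such maps will mean conjugacy
by a homeomorphism of $(F,\{P,Q\})$. The following classical fact is proved
in Section~\ref{sec:lemma}.

\begin{lemma}\label{lem:realize}
An element of $M$ of finite order $n$ is represented by a conformal map of
order $n$, and any two such representatives are conjugate.
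\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that every root has odd degree. If not, then $t_C=f^2$ for
some $f$, and $f\in Z$ fixes the class $c$ of $C$ in $H_1(G;\Z/2)$. Take a
class $x$ with intersection number $x\cdot c=1$. Then $f^2x=t_Cx=x+c$, and
we have the contradiction
\[
x\cdot fx\;=\;fx\cdot f^2x\;=\;fx\cdot x+fx\cdot fc\;=\;x\cdot fx+1\ .
\]

The second step passes from roots to conformal maps. A root $h$ of degree
$n$ lies in $Z$, and its image $\varphi\in M$ satisfies $\varphi^n=1$. As
$n$ is odd, $\varphi$ fixes both $P$ and $Q$. Its order is exactly $n$, for
if $\varphi^r=1$, then $h^r=t_C^j$ for some $j$, so $t_C^r=t_C^{jn}$ and
$r=jn$. By Lemma~\ref{lem:realize}, $\varphi$ is represented by a conformal
map of order $n$ fixing $P$ and $Q$.

Now let $t$ be any conformal map of order $n$ fixing $P$ and $Q$, with
counterclockwise rotation angles $2\pi k/n$ and $2\pi l/n$ at these points.
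We count the roots of degree $n$ that map to its class in $M$. Conjugating
$t$ does not change the count, so we may assume that $t$ adds $k/n$ to
$\theta$ on $D_P$ and subtracts $l/n$ from $\theta$ on $D_Q$. Define
$\hat t\colon G\to G$ to be $t$ outside $N$ and
\[
\hat t(\theta,s)=\Big(\theta+\frac{k-(k+l)s}{n}\,,\,s\Big)
\]
on $N$. Then $\hat t$ maps to the class of $t$, and $\hat t^{\,n}=t_C^{k+l}$.
By \eqref{eq:cut}, the preimages of this class are the elements
$\hat t\,t_C^j$, whose $n^{th}$ powers are $t_C^{k+l+jn}$. So exactly one
preimage is a root of degree $n$ if
\begin{equation}\label{eq:angles}
k+l\equiv 1\pmod n\ ,
\end{equation}
and otherwise none is. Call $t$ \textit{admissible} when \eqref{eq:angles}
holds.

Thus $Z\to M$ carries the roots of degree $n$ bijectively to the classes of
admissible maps. An element conjugating one root to another commutes with
their common $n^{th}$ power, so it lies in $Z$, and conjugate roots have
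conjugate images. Conversely, suppose that $h$ and $h'$ are roots with
conjugate images. Since $Z\to M$ is onto, there is a $z\in Z$ for which the
roots $zhz^{-1}$ and $h'$ have the same image, and so are equal. With the
uniqueness in Lemma~\ref{lem:realize}, this shows that conjugacy classes of
roots correspond bijectively to conjugacy classes of admissible maps.

The last step classifies the admissible maps. For $t$ as above, the
quotient $B=F/\langle t\rangle$ is a closed surface of some genus $g_0$. The
map $F\to B$ is branched over the images $p$ and $q$ of $P$ and $Q$, and
over some further points $x_1,\ldots,x_m$. Over the complement $B^\circ$ of
these points it is a cyclic covering. This covering, with its generator
$t$, is determined by the monodromy $\rho\colon H_1(B^\circ)\to\Z/n$, where
a lift of a loop $u$ runs from a point to its image under $t^{\rho(u)}$.

Choose a standard system of oriented simple closed curves
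$u_1,\ldots,u_{2g_0}$ in $B^\circ$, meaning that $u_{2j-1}$ crosses
$u_{2j}$ once and there are no other intersections. The group
$H_1(B^\circ)$ is generated by the $u_j$ and by small counterclockwise
loops about $p$, $q$, and the $x_i$, with the single relation that the
small loops sum to zero. If $w$ is the value of $\rho$ on a small loop,
then $t^w$ is the generator of the corresponding point stabilizer that
turns through the least positive angle. So these values can be written as
\[
a,\quad b,\quad (n/n_1)c_1,\quad\ldots,\quad (n/n_m)c_m
\]
with (i) and (ii) holding, where $n_i$ is the order of the stabilizer over
$x_i$. The relation gives (iv). The Riemann-Hurwitz formula
\[
2-2g=n(2-2g_0)-2(n-1)-\sum_{i=1}^m\frac{n}{n_i}(n_i-1)
\]
says that \eqref{eq:genus} equals $g$. Finally $ak\equiv bl\equiv 1$, so
multiplication by the unit $ab$ turns \eqref{eq:angles} into (iii). Hence
an admissible map has a data set of genus $g$, and conjugate maps have the
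same one.

Every data set of degree $n$ and genus $g$ arises. Take a Riemann surface
$B$ of genus $g_0$ with $m+2$ marked points, give $\rho$ the prescribed
values on the small loops, as (iv) permits, and put $\rho(u_j)=0$. Since
$a$ is a unit, the covering is connected. Filling in its punctures gives a
closed Riemann surface of genus $g$, with a single point over each of $p$
and $q$. We identify it with $(F,P,Q)$, and then the deck transformation
$t$ is admissible by (iii).

It remains to see that the data set determines $t$ up to conjugacy. The
complement of the $u_j$ in $B$ is connected, so we can push a thin finger
from the left side of any $u_j$ across $p$, avoiding the other curves and
branch points. This gives a new standard system, in which $\rho(u_j)$ has
decreased by $a$ and the other values are unchanged. As $a$ is a unit,
repeating the move makes every $\rho(u_j)$ zero. Do this for two maps $t$
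and $t'$ with the same data set. By the classification of surfaces, there
is a homeomorphism $B\to B'$ that matches the two curve systems and the
corresponding branch points, taking $\{p,q\}$ to $\{p',q'\}$. It carries
$\rho$ to $\rho'$, since it does so on generators. It therefore lifts to a
homeomorphism of $(F,\{P,Q\})$ that conjugates $t$ to~$t'$.
\end{proof}

For example, the Margalit-Schleimer root has data set
$(2g+1,0,(2,2);(-4,2g+1))$, as computed in \cite{MR}. Here we may take
$k=l=g+1$. Then $\hat t^{\,2g+1}=t_C^{2g+2}$, and the root is
$\hat t\,t_C^{-1}$.

\section{An elementary realization lemma}
\label{sec:lemma}

We now prove Lemma~\ref{lem:realize}. Put $S=F-\{P,Q\}$. Besides
uniformization and the Alexander trick, we use the standard fact that two
finite systems of disjoint, pairwise nonisotopic, essential arcs in $S$
that are isotopic arc by arc are related by an ambient
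isotopy~\cite[Lemma 2.9]{FM}.

Choose an ideal triangulation of $S$, and identify its lift to the
universal cover with the Farey triangulation of $\HH^2$. Then
$S=\HH^2/\Gamma$ for a torsionfree subgroup $\Gamma$ of finite index in
$\PSL_2(\Z)$, and the set of cusps is $X=\Q\cup\{\infty\}$. For distinct
cusps written in lowest terms, with $\infty=1/0$, put
\[
\lambda(r/s,\,r'/s')=|rs'-r's|\ .
\]
This is a positive integer, invariant under $\PSL_2(\Z)$. We say that
$\{x,y\}$ and $\{u,v\}$ \textit{cross} when the geodesics joining them do.
In that case
\begin{equation}\label{eq:ptolemy}
\lambda(x,y)\lambda(u,v)=\lambda(x,u)\lambda(y,v)+\lambda(x,v)\lambda(y,u)\ .
\end{equation}
Indeed, after we move the four points away from $\infty$ and divide by
their denominators, this is Ptolemy's identity
$|x-y||u-v|=|x-u||y-v|+|x-v||y-u|$ on the real line.

\begin{lemma}\label{lem:arcs}
Let $\varphi\in M$ have finite order $n$. There is a finite system $A$ of
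disjoint geodesic arcs that cuts $S$ into ideal polygons, and whose isotopy
classes are permuted by $\varphi$.
\end{lemma}

\begin{proof}
A lift of a representative of $\varphi$ induces a permutation $\sigma$ of
$X$. It preserves the cyclic order and normalizes $\Gamma$, and $\sigma^n$
acts as an element of $\Gamma$. So the positive integer
\[
L(x,y)=\prod_{j=0}^{n-1}\lambda(\sigma^jx,\sigma^jy)
\]
is invariant under both $\Gamma$ and $\sigma$. Applying \eqref{eq:ptolemy}
to each factor gives
\begin{equation}\label{eq:cross}
L(x,y)L(u,v)>L(x,u)L(y,v)\quad\text{whenever $\{x,y\}$ and $\{u,v\}$ cross.}
\end{equation}
Call $\{x,y\}$ an \textit{edge} if there is no third cusp $z$ with both
$L(x,z)$ and $L(y,z)$ less than $L(x,y)$. The edges are permuted by
$\Gamma$ and $\sigma$. By induction on $L(x,y)$, any two cusps $x$ and $y$
are joined by a path of edges.

No two edges cross. Suppose that $\{x,y\}$ and $\{u,v\}$ do, with
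$L(u,v)\leq L(x,y)$. Since $\{x,y\}$ is an edge, we may name its ends so
that $L(x,u)\geq L(x,y)$. By \eqref{eq:cross},
\[ L(y,v)<L(u,v)\leq L(x,y)\ . \]
Again since $\{x,y\}$ is an edge, it follows that $L(x,v)\geq L(x,y)$. Now
\eqref{eq:cross}, with $u$ and $v$ interchanged, gives $L(y,u)<L(u,v)$. So
the cusp $y$ shows that $\{u,v\}$ is not an edge, a contradiction.

The geodesics along the edges therefore project to a system $A$ of disjoint
simple arcs in $S$, whose isotopy classes are permuted by $\varphi$. No two
are isotopic, so there are at most $6g$ of them, the number of arcs in an
ideal triangulation. If some component of $S-A$ were not an open disk, it
would contain a simple closed curve that is not contractible in $S$. Whether
or not this curve encircles a puncture, a lift of it is a line with cusps on
both sides. This line meets no edge, which is impossible because the edges
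connect $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Let $\varphi$ have order $n$. The system $A$ of Lemma~\ref{lem:arcs} gives
a cell decomposition of $F$ with vertices $P$ and $Q$, and $\varphi$ has a
representative $f$ that preserves it. Take the barycentric subdivision and
make each triangle equilateral, which gives $F$ a complex structure. The
permutation that $f$ induces on the oriented arcs and the polygons defines
a simplicial, and hence conformal, map $t$. By the Alexander trick on each
polygon, $t$ is isotopic to $f$.

Distinct oriented geodesic arcs are never isotopic, so $t^n$ preserves each
oriented arc of $A$. It then preserves each triangle, and is the identity.
Thus $t$ has order $n$. Moreover, $\langle t\rangle$ acts freely on the
triangles and on the $1$-cells of the subdivision, since a power of $t$
that preserves one of them is the identity on a triangle, and hence
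everywhere.

Let $t'$ be another conformal representative of order $n$. By
uniformization, it is an isometry of a complete hyperbolic metric on $S$.
An ambient isotopy straightens $A$ in this metric, so after conjugating
$t'$ we may assume that $A$ is geodesic for it. Then $t'$ preserves $A$,
and permutes the oriented arcs just as $t$ does. A finite group of
isometries of a convex set has a fixed point, so we can choose a point
inside each arc and each polygon, invariantly under $t'$. Joining these
points to one another and to the vertices by geodesics gives a second
barycentric subdivision, whose cells are permuted by $t'$ just as the
corresponding cells of the first are by $t$.

Define a homeomorphism $K$ from the first subdivision to the second on the
vertices, then on one $1$-cell in each orbit, and then on one triangle in
each orbit, extending at each stage by the rule $Kt=t'K$. No conflict
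arises, because the action on $1$-cells and triangles is free. The map $K$
fixes $P$ and $Q$ and conjugates $t$ to $t'$.
\end{proof}

\end{document}
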